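\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\disc}{\mathrm{disc}}

\title{Optimal norm bounds for indecomposable integers in totally real number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

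\begin{document}

\maketitle

\begin{abstract}
We show that in all but finitely many totally real number fields of a given prime degree $d$, indecomposable integers have norm at most $\Delta/d^d$, where $\Delta$ is the discriminant. The constant $d^{-d}$ is optimal. For quartic fields, the asymptotically optimal constant is $(2+\sqrt5)/100$. We also improve the general bound $\Delta$ to $(9/10)^d\Delta$ for all totally real fields of degree $d\geq 54$, and show that no such improvement can be more than exponential in $d$.
\end{abstract}

\section{Introduction}

Siegel proved in \cite{Si45} that $\Q$ and $\Q(\sqrt5)$ are the only totally real number fields in which every totally positive integer is a sum of integral squares. His argument rests on the totally positive integers that are not a sum of two others. These are now called \textit{indecomposable}, and they are among the main tools in the study of universal quadratic forms (see the survey \cite{Ka23}). The question of how large their norms can be appears as Problem~53 in the book of Narkiewicz \cite{Na04}. For a real quadratic field $K$ of discriminant $\Delta_K$, Dress and Scharlau \cite{DS82} obtained the sharp bound $\Delta_K/4$, which was refined by Jang and Kim \cite{JK16} and by Tinkov\'a and Voutier \cite{TV20}. In higher degrees, Brunotte \cite{Br83} gave a bound depending on the units of $K$, and Kala and Yatsyna \cite{KY23} proved that $\Delta_K$ is always an upper bound. Sharp results were obtained for special families in which all the indecomposables can be listed, such as monogenic simplest cubic fields \cite{KT23,Ti23}. Recently, Man, Pezlar and Yatsyna \cite{MPY26} used the flatness of lattice-free convex bodies to bound the norms of indecomposables of any signature, and sharpened the quadratic bound further.

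Our first result extends the theorem of Dress and Scharlau to higher degrees, with the correct constant. We write $M(K)$ for the largest norm of an indecomposable integer of $K$.

\begin{theorem}\label{thm:main}
Let $K$ be a totally real number field of degree $d\geq2$. Assume that every subfield $F\subseteq K$ of degree $j\geq 2$ satisfies $\Delta_F\geq(2d)^{3j(j-1)}$. Then
\[
M(K)\leq\frac{\Delta_K}{d^d}.
\]
\end{theorem}

For a given $d$, the assumption asks that $K$ contain no field from a finite list. In particular, if $d$ is prime, then only finitely many fields $K$ are excluded. There is no $d$ for which $d^{-d}$ can be replaced by a smaller constant (see Proposition~\ref{prop:cyclic}).

How close a field comes to this bound is governed by its different. Let $\nu_K$ be the smallest norm of an integral ideal in the narrow class of the different of $K$. For quadratic fields, this is the smallest absolute value of a negative norm of an integer, which is the quantity used by Jang and Kim. We call $K$ \textit{primitive} if its only subfields are $\Q$ and $K$.

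\begin{theorem}\label{thm:asymp}
Let $K$ be a primitive totally real number field of degree $d\geq 2$. Then
\[
M(K)=\frac{\Delta_K}{d^d\,\nu_K}+O_d\Big(\Delta_K^{1-\frac{1}{(d-1)(d+2)}}\Big).
\]
\end{theorem}

To describe what happens without any assumption on the subfields, we put
\[
\kappa_d=\limsup_{\Delta_K\to\infty}\frac{M(K)}{\Delta_K},
\]
where $K$ runs over all totally real number fields of degree $d\geq2$. Thus $\kappa_2=1/4$, and the bound of Kala and Yatsyna gives $\kappa_d\leq1$.

\begin{theorem}\label{thm:kappa}
The constants $\kappa_d$ satisfy the following.
\begin{enumerate}
\item If $d$ is prime, then $\kappa_d=d^{-d}$.
\item We have $\kappa_4=\dfrac{2+\sqrt5}{100}$.
\item If $\ell$ is the smallest prime factor of $d$, then $d^{-d}\leq\kappa_d\leq\left(\dfrac{7}{4\ell}\right)^d$.
\end{enumerate}
\end{theorem}

Note that $\kappa_4$ is more than ten times larger than $4^{-4}$. Hence an assumption on the subfields in Theorem~\ref{thm:main} is needed even when $\Delta_K$ is large. The extremal quartic fields that we construct contain $\Q(\sqrt5)$.

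Finally, we let the degree grow. Here we improve the bound of Kala and Yatsyna for every field, and show that the saving is of the right shape.

\begin{theorem}\label{thm:large}
Every totally real number field $K$ of degree $d\geq54$ satisfies
\[
M(K)<\left(\frac{9}{10}\right)^d\Delta_K.
\]
On the other hand, there is an absolute constant $c_0>0$ such that $\kappa_d\geq c_0^{\,d}$ for infinitely many $d$.
\end{theorem}

Section~\ref{sec:prelim} fixes the notation and recalls what we need from the geometry of numbers. Theorems~\ref{thm:main} and~\ref{thm:asymp} are proved in Section~\ref{sec:bounds}, by studying a shortest vector of a dual lattice attached to an indecomposable integer. Section~\ref{sec:exist} gives lower bounds for $\kappa_d$. In Section~\ref{sec:boxes}, we bound the volume of a box that avoids an ideal and deduce Theorem~\ref{thm:large}. Section~\ref{sec:subfields} deals with the influence of subfields. Parts 1 and 3 of Theorem~\ref{thm:kappa} are proved there as Corollary~\ref{cor:kappa}, and part 2 follows from Propositions~\ref{prop:quartic_upper} and~\ref{prop:quartic_lower}.

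\section{Preliminaries}\label{sec:prelim}

Standard facts about differents and discriminants can be found in \cite{Na04}.

Let $K$ be a totally real number field of degree $d$ with ring of integers $\OK$ and real embeddings $\sigma_1,\ldots,\sigma_d$. We assume $d\geq2$ unless we say otherwise. We identify $x\in K$ with the vector $(x_1,\ldots,x_d)=(\sigma_1(x),\ldots,\sigma_d(x))\in\R^d$. For any $x\in\R^d$, we put $\tr(x)=\sum x_i$ and $\Nm(x)=\prod x_i$, and we write $x\succ0$ if all $x_i$ are positive. Vectors are multiplied coordinate-wise, so that $\tr(xy)$ is the usual inner product. We denote the Euclidean length by $|x|$, we put $|x|_1=\sum|x_i|$, and $|x\wedge y|$ is the area of the parallelogram spanned by $x$ and $y$. For $A\subseteq K$, we let $A^+=\{a\in A\mid a\succ0\}$. A \textit{box} is a product of bounded open intervals. Constants implied by $O$ and $\ll$ depend at most on $d$.

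\begin{defn}
An integer $\alpha\in\OK^+$ is \textit{indecomposable} if it is not a sum of two elements of $\OK^+$. Equivalently, the lattice $\alpha^{-1}\OK$ has no point in the cube $(0,1)^d$.
\end{defn}

The dual of a lattice $\Lambda\subset\R^d$ is denoted by $\Lambda^*$. The dual of $\OK$ is the \textit{codifferent} $\OK^\vee$, a fractional ideal of norm $1/\Delta_K$, and the dual of a fractional ideal $\fa$ is $\fa^{-1}\OK^\vee$. Consequently,
\begin{equation}\label{eq:dualnorm}
|\Nm(y)|\geq\frac{1}{\Nm(\fa)\Delta_K}\qquad\text{for all non-zero }y\in\fa^*.
\end{equation}
In this notation, $\nu_K=\min\{\Nm(\delta)\Delta_K\mid\delta\in\OK^{\vee,+}\}$. If $\alpha\in\OK^+$ and $\tr(\delta\alpha)=1$ for some $\delta\in\OK^{\vee,+}$, then $\alpha$ is indecomposable, because $\tr(\delta\beta)$ is a positive integer for each $\beta\in\OK^+$ (see \cite{KT23}).

We measure the size of the subfields of $K$ by
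\[
s_K=\min\Big\{\Delta_F^{\frac{1}{j(j-1)}}\ \Big|\ F\subseteq K,\ j=[F:\Q]\geq2\Big\}.
\]
The assumption of Theorem~\ref{thm:main} then reads $s_K\geq8d^3$.

We shall use Banaszczyk's transference theorem.

\begin{theorem}[{\cite[Theorem~2.2]{Ba93}}]\label{thm:Ban}
Let $\Lambda$ be a lattice of full rank in a Euclidean space of dimension $n$, and let $\lambda$ be the length of a shortest non-zero vector of $\Lambda^*$. Then every point of the space is at distance at most $n/(2\lambda)$ from $\Lambda$.
\end{theorem}

\begin{cor}\label{cor:slices}
Let $\Lambda\subset\R^d$ be a lattice of full rank, and let $W\neq\R^d$ be a subspace spanned by vectors of $\Lambda^*$. Let $\rho$ be the smallest distance from $W$ of a vector in $\Lambda^*\setminus W$. Then every $x\in\Lambda+W^\perp$ is at distance at most $d/(2\rho)$ from a point of $\Lambda\cap(x+W^\perp)$.
\end{cor}

\begin{proof}
The lattice $\Lambda\cap W^\perp$ has full rank in $W^\perp$. Its dual is the orthogonal projection of $\Lambda^*$ to $W^\perp$, whose shortest non-zero vector has length $\rho$. It remains to apply Theorem~\ref{thm:Ban} in $W^\perp$ and translate by an element of $\Lambda$.
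\end{proof}

\section{Norm bounds for indecomposable integers}\label{sec:bounds}

We first recall the general bound, which shows in particular that $M(K)$ and $\kappa_d$ are finite.

\begin{theorem}[{\cite[Theorem~5]{KY23}}]\label{thm:KY}
If $\alpha\in\OK^+$ and $\Nm(\alpha)>\Delta_K$, then $\alpha-\beta^2\succ0$ for some non-zero $\beta\in\OK$. In particular, $M(K)\leq\Delta_K$.
\end{theorem}

This is proved by applying Minkowski's theorem to $\OK$. We work with the dual lattice $\alpha\OK^\vee$, and our aim is the following.

\begin{theorem}[=Theorem~\ref{thm:main}]\label{thm:main1}
If $s_K\geq 8d^3$, then $M(K)\leq\Delta_K/d^d$.
\end{theorem}

A lattice that avoids a cube has a short dual vector. This is the flatness principle, which was applied to indecomposables in \cite{MPY26}. The next lemma shows that $\alpha\OK^\vee$ cannot have two independent short vectors when $\Nm(\alpha)$ and $s_K$ are large. It is a variant of Mahler's discriminant inequality \cite{Mah64}. For primitive fields, Oller \cite[Section~2]{Ol26} used a closely related estimate to count the solutions $\alpha\in\OK^+$ of $\tr(\delta\alpha)=1$.

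\begin{lemma}\label{lem:wedge}
Let $\beta\in K^\times$ and $c=|\Nm(\beta)|/\Delta_K$. Let $y,z\in\beta\OK^\vee$ be linearly independent over $\Q$, and let $F=\Q(z/y)$ have degree $j$. Then
\[
|y\wedge z|\geq\frac d2\,c^{2/d}\,\Delta_F^{\frac{1}{j(j-1)}}\geq\frac d2\,c^{2/d}s_K.
\]
\end{lemma}

\begin{proof}
Put $e=d/j$. Let $f=b\prod_{r=1}^j(X-\theta_r)$ be the primitive minimal polynomial of $z/y$ over $\Z$, with $b>0$. Its discriminant is that of an order in $F$ \cite{BM72}, so $\disc(f)\geq\Delta_F$. By Gauss's lemma, the content of $\prod_{i=1}^d(y_iX-z_i)\in\Q[X]$ is the norm of the ideal $y\OK+z\OK$. This norm is at least $c$, as the ideal lies in $\beta\OK^\vee$. Since the polynomial is a rational multiple of $f^e$, we get $|\Nm(y)|\geq cb^e$.

Consider the pairs $i<k$ with $z_i/y_i\neq z_k/y_k$. Each index occurs in $d-e$ of them, and their number is
\[
m=\frac{d(d-e)}{2}=\frac{e^2j(j-1)}{2}\geq\frac{d^2}{4}.
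\]
Taking the product over these pairs and using $2e(d-e)=e^2(2j-2)$, we obtain
\[
\prod(y_iz_k-y_kz_i)^2=|\Nm(y)|^{2(d-e)}\prod_{r<s}(\theta_r-\theta_s)^{2e^2}\geq c^{2(d-e)}\disc(f)^{e^2}.
\]
By Lagrange's identity, the sum of the $m$ factors on the left is at most $|y\wedge z|^2$. So their product is at most $(|y\wedge z|^2/m)^m$ by the AM--GM inequality. We conclude by taking roots of order $2m$.
\end{proof}

It follows that $\alpha^{-1}\OK$ is almost dense in a family of parallel hyperplanes. These must then nearly miss the unit cube, which leaves very little freedom.

\begin{prop}\label{prop:short}
Let $\alpha\in\OK^+$ be indecomposable, let $c=\Nm(\alpha)/\Delta_K$, and let $y$ be a shortest non-zero vector of $\alpha\OK^\vee$, with the sign chosen so that $\tr(y)\geq0$. Then $|y|\leq d$. Moreover, if
\[
\varepsilon=\frac{|y|}{c^{2/d}s_K}
\]
is at most $1/4$, then $\tr(y)=1$, $|y|_1\leq1/(1-2\varepsilon)$, and one of the following holds:
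\begin{enumerate}
\item $y\succ0$ and $c\leq\dfrac{1}{d^d\nu_K}$;
\item $c\leq \eta\left(\dfrac{1+2\eta}{d-1}\right)^{d-1}$, where $\eta=\dfrac{\varepsilon}{1-2\varepsilon}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda=\alpha^{-1}\OK$, so that $\Lambda^*=\alpha\OK^\vee$. The centre of the cube $(0,1)^d$ is at distance at least $1/2$ from $\Lambda$, and so $|y|\leq d$ by Theorem~\ref{thm:Ban}.

We apply Corollary~\ref{cor:slices} with $W=\R y$. Lemma~\ref{lem:wedge} gives $|y|\rho\geq\frac d2c^{2/d}s_K$, that is, $d/(2\rho)\leq\varepsilon$. Since $y$ is a primitive vector of $\Lambda^*$, we have
\[
\Lambda+W^\perp=\{x\in\R^d\mid\tr(xy)\in\Z\}.
\]
Every point of this set is within distance $\varepsilon$ of $\Lambda$, so the set does not meet $(\varepsilon,1-\varepsilon)^d$. The map $x\mapsto\tr(xy)$ sends this smaller cube onto the open interval with centre $\tr(y)/2$ and length $(1-2\varepsilon)|y|_1$. Therefore, this interval contains no integer. As $1\in\Lambda$, the number $\tr(y)$ is an integer. Hence it is odd, and
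\[
\tr(y)\leq|y|_1\leq\frac{1}{1-2\varepsilon}\leq2,
\]
which forces $\tr(y)=1$.

If $y\succ0$, then $y/\alpha\in\OK^{\vee,+}$, and the AM--GM inequality gives $c\,\nu_K\leq\Nm(y)\leq d^{-d}$. Otherwise, the absolute values of the negative coordinates of $y$ add up to $(|y|_1-1)/2\leq\eta$. So one coordinate has absolute value at most $\eta$, while the absolute values of the other $d-1$ add up to at most $|y|_1\leq1+2\eta$. Since $c\leq|\Nm(y)|$ by \eqref{eq:dualnorm}, the second alternative holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Suppose that an indecomposable $\alpha$ has $c=\Nm(\alpha)/\Delta_K>d^{-d}$. In the notation of Proposition~\ref{prop:short}, we have $\varepsilon\leq|y|/(8d)\leq1/8$. The proposition gives $|y|\leq|y|_1\leq4/3$, and so in fact $\varepsilon\leq1/(6d)$. Thus $\eta\leq1/(6d-2)\leq1/(5d)$. The first alternative contradicts $c>d^{-d}$. So does the second, because it gives
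\[
d^dc\leq\frac15\left(1+\frac{2}{5d}\right)^{d-1}\left(\frac{d}{d-1}\right)^{d-1}<\frac{\exp(7/5)}{5}<1.\qedhere
\]
\end{proof}

The same density also produces indecomposables of large norm.

\begin{prop}\label{prop:lower}
Let $\varepsilon=\sqrt d\,\nu_K^{2/d}/s_K$. If $\varepsilon<1/d$, then there are $\delta\in\OK^{\vee,+}$ and $\alpha\in\OK^+$ such that $\tr(\delta\alpha)=1$ and
\[
\Nm(\alpha)\geq(1-d^2\varepsilon)\frac{\Delta_K}{d^d\nu_K}.
\]
\end{prop}

\begin{proof}
Choose $\delta\in\OK^{\vee,+}$ with $\Nm(\delta)\Delta_K=\nu_K$, and let $\Lambda=\delta\OK$. By the minimality of $\Nm(\delta)$, the vector $1$ is primitive in $\Lambda^*=\delta^{-1}\OK^\vee$. So for $W=\R\cdot1$, the set $\Lambda+W^\perp$ contains $(1/d,\ldots,1/d)$. Lemma~\ref{lem:wedge} with $\beta=\delta^{-1}$ and $y=1$ shows that the number $\rho$ of Corollary~\ref{cor:slices} satisfies $\sqrt d\,\rho\geq\frac d2\nu_K^{-2/d}s_K$. Hence there is $x\in\Lambda$ with $\tr(x)=1$ and $x_i\geq1/d-\varepsilon>0$ for all $i$. Then $\Nm(x)\geq d^{-d}(1-d\varepsilon)^d\geq d^{-d}(1-d^2\varepsilon)$, and we take $\alpha=x/\delta$.
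\end{proof}

Combining the two propositions, we get a formula for all fields. It contains Theorem~\ref{thm:asymp}, since primitive fields have $s_K=\Delta_K^{1/(d(d-1))}$.

\begin{theorem}\label{thm:asymp1}
Let $K$ be a totally real number field of degree $d\geq2$. Then
\[
\frac{M(K)}{\Delta_K}=\frac{1}{d^d\nu_K}+O\Big(s_K^{-\frac{d}{d+2}}\Big).
\]
\end{theorem}

\begin{proof}
With $\varepsilon$ as in Proposition~\ref{prop:lower}, we have $M(K)/\Delta_K\geq(1-d^2\varepsilon)/(d^d\nu_K)$. This holds also for $\varepsilon\geq1/d$, when the right side is negative. As $\varepsilon/\nu_K\leq\sqrt d/s_K$, the lower bound follows.

For the upper bound, apply Proposition~\ref{prop:short} to an indecomposable of norm $M(K)$, and use the notation introduced there. If $\varepsilon>1/4$, then $c\ll s_K^{-d/2}\leq s_K^{-d/(d+2)}$. If $\varepsilon\leq1/4$, then either $c\leq1/(d^d\nu_K)$, or $c\ll\varepsilon\ll c^{-2/d}/s_K$. In the last case, $c\ll s_K^{-d/(d+2)}$.
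\end{proof}

\begin{remark}
The proof gives a partial converse to the trace criterion from Section~\ref{sec:prelim}. There is a constant $C_d$ such that every indecomposable $\alpha$ with $\Nm(\alpha)>C_d\,\Delta_K\,s_K^{-d/(d+2)}$ satisfies $\tr(\delta\alpha)=1$ for some $\delta\in\OK^{\vee,+}$.
\end{remark}

\section{Fields with indecomposables of large norm}\label{sec:exist}

We now show that the constant in Theorem~\ref{thm:main} is optimal in every degree. For a prime $p\equiv1\pmod{2d}$, let $K_{p,d}$ be the subfield of degree $d$ of the cyclotomic field $\Q(\zeta_p)$. It is totally real.

\begin{prop}\label{prop:cyclic}
The field $K=K_{p,d}$ has $\nu_K=1$ and $s_K=p^{1/d}$. In particular, it satisfies the assumption of Theorem~\ref{thm:main} for large $p$, and $M(K)/\Delta_K\to d^{-d}$ as $p\to\infty$. Thus $\kappa_d\geq d^{-d}$.
\end{prop}

\begin{proof}
Only $p$ ramifies in $K$, and it is totally and tamely ramified. Hence the subfield of degree $j$ has discriminant $p^{j-1}$, which gives $s_K=p^{1/d}$. The prime of $K$ above $p$ is generated by $\pi=\Nm_{\Q(\zeta_p)/K}(1-\zeta_p)$. This element is totally positive, being a norm from a totally imaginary field. The different is generated by $\pi^{d-1}$, and so $\nu_K=1$. The rest follows from Theorem~\ref{thm:asymp1}.
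\end{proof}

An indecomposable of large norm in a single field yields such indecomposables in infinitely many of its extensions.

\begin{prop}\label{prop:lift}
Let $F$ be a totally real number field of degree $j$, and let $e\geq2$ be an integer. Then
\[
\kappa_{je}\geq\frac{1}{e^{je}}\left(\frac{M(F)}{\Delta_F}\right)^e.
\]
\end{prop}

\begin{proof}
Let $E=K_{p,e}$ for a large prime $p\equiv1\pmod{2e}$, and let $K=FE$. The discriminants of $F$ and $E$ are coprime, so $\OK=\OF\otimes\mathcal O_E$ and $\Delta_K=\Delta_F^e\Delta_E^j$. By Propositions~\ref{prop:lower} and~\ref{prop:cyclic}, there are $\delta\in\mathcal O_E^{\vee,+}$ and $\alpha\in\mathcal O_E^+$ with $\tr_{E/\Q}(\delta\alpha)=1$ and $\Nm_{E/\Q}(\alpha)\geq(1-o(1))\Delta_E/e^e$ as $p\to\infty$.

Let $\gamma\in\OF^+$ be an indecomposable of norm $M(F)$. The additive map $x\mapsto\tr_{K/F}(\delta x)$ sends $\OK^+$ into $\OF^+$, and it sends $\gamma\alpha$ to $\gamma$. Therefore, $\gamma\alpha$ is indecomposable in $K$. Its norm is $M(F)^e\,\Nm_{E/\Q}(\alpha)^j$, and we let $p\to\infty$.
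\end{proof}

\begin{cor}\label{cor:tower}
There is $c_0>0$ such that $\kappa_d\geq c_0^{\,d}$ for infinitely many $d$.
\end{cor}

\begin{proof}
There exist totally real fields with an infinite Hilbert class field tower (see, e.g. \cite{Mar78}). The fields $F$ in such a tower are totally real, their degrees $j$ are unbounded, and $\Delta_F=A^j$ for a fixed $A$. Since $M(F)\geq1$, Proposition~\ref{prop:lift} gives $\kappa_{2j}\geq(2A)^{-2j}$.
\end{proof}

\section{Empty boxes and fields of large degree}\label{sec:boxes}

In a fixed dimension, the boxes that avoid an ideal have bounded volume (see, e.g. \cite{Ul19}). We need a bound with an explicit dependence on the field. In this section, we allow $d=1$.

\begin{theorem}\label{thm:box}
Let $\fa$ be a fractional ideal of a totally real number field $K$ of degree $d$, and let $B\subset\R^d$ be a box that contains no point of $\fa$. Then
\[
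\vol(B)<\left(\frac74\right)^d\Nm(\fa)\Delta_K.
\]
If $d\geq54$, then $7/4$ can be replaced by $9/10$.
\end{theorem}

The proof uses Poisson summation and two elementary estimates. The first concerns the continuous even function
\[
g(u)=\frac{|\sin\pi u|}{\pi|1-u^2|}
\]
and the intervals $I_k=\left[\frac74(2k-1),\frac74(2k+1)\right)$ for $k\in\Z$.

\begin{lemma}\label{lem:g}
We have $\sum_{k\in\Z}\sup_{I_k}g<0.81$.
\end{lemma}

\begin{proof}
For $0<v\leq1$, Euler's product gives $\sin\pi v\leq\pi v(1-v^2)$. Hence
\[
g(1-v)\leq\frac{1-v^2}{2-v}\leq4-2\sqrt3<0.536.
\]
For $u\geq1$, we have $g(u)\leq1/(u+1)\leq1/2$. So the term $k=0$ is less than $0.536$. Next, $g(u)\leq8\sqrt2/(33\pi)<0.11$ for $7/4\leq u\leq2$, and $g(u)\leq1/(3\pi)<0.11$ for $u\geq2$. This bounds the terms $k=\pm1$. For $k\geq2$ and $u\in I_k\cup I_{-k}$, we have $u^2-1\geq\frac{49}{4}k(k-1)$. Thus the remaining terms add up to at most $8/(49\pi)<0.052$, and the total is less than $0.808$.
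\end{proof}

The second estimate follows Schur's argument with the Vandermonde determinant on an interval of length less than $4$ \cite{Sch18}.

\begin{lemma}\label{lem:cube}
Let $S$ be a subset of a translate of $[0,7/2]^d$. If $|\Nm(y-z)|\geq(9/10)^d$ for all distinct $y,z\in S$, then $S$ has at most $280$ elements.
\end{lemma}

\begin{proof}
On an interval of length $7/2$, the monic Chebyshev polynomial of degree $k$ is bounded by $2(7/8)^k$ in absolute value. Use these polynomials in place of the powers in a Vandermonde determinant. By Hadamard's inequality, any $m$ points of the interval satisfy
\[
\prod_{r<s}|t_r-t_s|\leq(2\sqrt m)^m(7/8)^{m(m-1)/2}.
\]
Apply this to each coordinate of $m$ distinct points of $S$, and multiply the $d$ inequalities. Together with the assumption, this gives $(36/35)^{m-1}\leq4m$. That fails for $m=281$, since $(36/35)^{280}>(5/2)^8>1124$.
\end{proof}

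\begin{proof}[Proof of Theorem~\ref{thm:box}]
Put $V=\vol(B)/(\Nm(\fa)\Delta_K)$. Rescale the coordinates so that $B$ becomes a cube of side $1$ with centre $x_0$, and let $\Lambda$ be the image of $\fa$. By \eqref{eq:dualnorm}, we have $|\Nm(y)|\geq V$ for all non-zero $y\in\Lambda^*$.

Let $\psi(t)=1+\cos2\pi t$ for $|t|\leq1/2$, and $\psi(t)=0$ otherwise. Its Fourier transform is
\[
\widehat\psi(u)=\frac{\sin\pi u}{\pi u(1-u^2)},\qquad\widehat\psi(0)=1.
\]
Put $\Psi(x)=\prod\psi(x_i)$. The function $x\mapsto\sum_{\lambda\in\Lambda}\Psi(x-\lambda)$ is continuous, its Fourier series converges absolutely, and it vanishes at $x_0$. So the constant term of the series is cancelled there by the others, and
\[
1\leq\sum_{y\in\Lambda^*\setminus\{0\}}\ \prod_{i=1}^d|\widehat\psi(y_i)|\leq\frac1V\sum_{y\in\Lambda^*}\ \prod_{i=1}^dg(y_i).
\]
If every cube $I_{k_1}\times\cdots\times I_{k_d}$ contains at most $m$ points of $\Lambda^*$, then Lemma~\ref{lem:g} gives
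\begin{equation}\label{eq:V}
V\leq m\cdot0.81^d.
\end{equation}

Suppose that $V\geq(7/4)^d$. Then a half-open cube of side $7/4$ contains at most one point of $\Lambda^*$. So we can take $m=2^d$, and \eqref{eq:V} gives $V\leq1.62^d$, a contradiction. If $V\geq(9/10)^d$, then we can take $m=280$ by Lemma~\ref{lem:cube}. In this case, \eqref{eq:V} gives $(10/9)^d\leq280$, and so $d\leq53$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
If $\alpha$ is indecomposable, then the box $\prod(0,\sigma_i(\alpha))$ has volume $\Nm(\alpha)$ and contains no point of $\OK$. So the first assertion follows from Theorem~\ref{thm:box}. The second is Corollary~\ref{cor:tower}.
\end{proof}

\section{Fields with small subfields}\label{sec:subfields}

If $K$ has a subfield $F\neq\Q$ of small discriminant, then the multiples of a short dual vector by small integers of $F$ are short as well. We show that, for a suitable $F$, this accounts for all the short dual vectors. The interval in the proof of Proposition~\ref{prop:short} is then replaced by a box that avoids an ideal of $F$.

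\subsection{Reduction to a subfield}

\begin{theorem}\label{thm:reduction}
Let $d\geq2$. There exist a totally real field $F$ of degree $j\geq1$, where $d=je$ for an integer $e\geq2$, a fractional ideal $\fb\subset\R^j$ of $F$, and non-zero real numbers $y_{r,k}$ for $1\leq r\leq j$ and $1\leq k\leq e$, with the following properties. Put
\[
p_r=\sum_{k=1}^e\max(y_{r,k},0),\qquad q_r=\sum_{k=1}^e\max(-y_{r,k},0).
\]
Then
\begin{enumerate}
\item the point $\gamma=(p_1-q_1,\ldots,p_j-q_j)$ lies in $\fb$,
\item the box $B=\prod_{r=1}^j(-q_r,p_r)$ contains no point of $\fb$,
\item $\kappa_d\,(\Nm(\fb)\Delta_F)^e\leq\prod_{r,k}|y_{r,k}|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose distinct totally real fields $K_n\subset\R$ of degree $d$ and indecomposables $\alpha_n\in K_n$ such that $c_n=\Nm(\alpha_n)/\Delta_{K_n}\to\kappa_d$. Recall that $\kappa_d>0$. Among the fields contained in infinitely many $K_n$, let $F$ be one of the largest degree $j$. We pass to a subsequence so that $F\subseteq K_n$ for all $n$. As the fields $K_n$ are distinct, $e=d/j\geq2$. We index the coordinates of $\R^d$ by pairs $(r,k)$, so that the embeddings of $K_n$ with first index $r$ extend the $r$-th embedding of $F$.

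Let $\Lambda_n=\alpha_n^{-1}\mathcal O_{K_n}$, and let $y^{(n)}$ be a shortest non-zero vector of $\Lambda_n^*$. By Proposition~\ref{prop:short}, $|y^{(n)}|\leq d$. Let $W_n\subset\R^d$ be the real span of $Fy^{(n)}$, and let $\rho_n$ be the smallest distance from $W_n$ of a vector in $\Lambda_n^*\setminus W_n$.

We claim that $\rho_n\to\infty$. Otherwise, for infinitely many $n$ there is $z^{(n)}\in\Lambda_n^*\setminus W_n$ at a bounded distance from $W_n$. The lattice $\OF y^{(n)}\subseteq\Lambda_n^*$ spans $W_n$ and has a basis of bounded length. After subtracting its elements, we can assume that $z^{(n)}$ is bounded. By Lemma~\ref{lem:wedge}, the fields $\Q(z^{(n)}/y^{(n)})$ then have bounded discriminants. By Hermite's theorem, one of them occurs infinitely often. It is not contained in $F$, because $z^{(n)}\notin W_n$. So its compositum with $F$ contradicts the choice of $F$, and the claim follows.

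Define $T_n\colon\R^d\to\R^j$ by $T_n(x)_r=\sum_ky^{(n)}_{r,k}x_{r,k}$. Its kernel is $W_n^\perp$, and $T_n(x)=\tr_{K_n/F}(y^{(n)}x)$ for $x\in K_n$. Put $\delta_n=y^{(n)}/\alpha_n\in\mathcal O_{K_n}^\vee$. Then
\[
\fb_n=T_n(\Lambda_n)=\tr_{K_n/F}(\delta_n\mathcal O_{K_n})
\]
is a fractional ideal of $F$ contained in $\OF^\vee$. Moreover, $\delta_n\fb_n^{-1}$ lies in the inverse of the relative different $\fd_{K_n/F}$, and $\fd_{K_n/F}$ has absolute norm $\Delta_{K_n}/\Delta_F^e$. Hence
\begin{equation}\label{eq:relative}
|\Nm(y^{(n)})|=\Nm(\alpha_n)\,|\Nm(\delta_n)|\geq c_n\,(\Nm(\fb_n)\Delta_F)^e.
\end{equation}
In particular, $\Nm(\fb_n)$ is bounded, which leaves finitely many possibilities for $\fb_n$. After passing to a subsequence, we have $\fb_n=\fb$ for all $n$, and $y^{(n)}$ converges to a vector $y=(y_{r,k})$. Property 3 follows from \eqref{eq:relative}, and it shows that all $y_{r,k}$ are non-zero. Property 1 holds because $\gamma$ is the limit of the points $T_n(1)\in\fb$.

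Finally, suppose that $b\in\fb\cap B$. Then there is $x\in(0,1)^d$ such that $b_r=\sum_ky_{r,k}x_{r,k}$ for all $r$. The vectors $x^{(n)}=xy/y^{(n)}$ tend to $x$ and satisfy $T_n(x^{(n)})=b$. Thus $x^{(n)}\in\Lambda_n+W_n^\perp$. By Corollary~\ref{cor:slices}, there is a point of $\Lambda_n$ within distance $d/(2\rho_n)$ of $x^{(n)}$. For large $n$, this point lies in $(0,1)^d$, which contradicts the indecomposability of $\alpha_n$.
\end{proof}

\begin{cor}\label{cor:kappa}
If $\ell$ is the smallest prime factor of $d$, then $d^{-d}\leq\kappa_d\leq\left(\frac{7}{4\ell}\right)^d$. If $d$ is prime, then $\kappa_d=d^{-d}$.
\end{cor}

\begin{proof}
The lower bound is Proposition~\ref{prop:cyclic}, and the equality for prime $d$ then follows from Theorem~\ref{thm:main1}. In Theorem~\ref{thm:reduction}, the AM--GM inequality gives $\prod_k|y_{r,k}|\leq((p_r+q_r)/e)^e$. Therefore,
\begin{equation}\label{eq:kappa_box}
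\kappa_d\leq\frac{1}{e^d}\left(\frac{\vol(B)}{\Nm(\fb)\Delta_F}\right)^e.
\end{equation}
It remains to apply Theorem~\ref{thm:box} to $F$ and to note that $e\geq\ell$.
\end{proof}

\subsection{Quartic fields}

For $d=4$, we have to study the empty rectangles in a planar lattice. Their areas were investigated by Lachmann and Wiart \cite{LW21}. The quantity that matters here also depends on the position of the origin on the boundary of the rectangle, and we compute it directly.

\begin{prop}\label{prop:quartic_upper}
We have $\kappa_4\leq\frac{2+\sqrt5}{100}$.
\end{prop}

\begin{proof}
We use the notation of Theorem~\ref{thm:reduction}. If $F=\Q$, then $\vol(B)\leq\Nm(\fb)$, and \eqref{eq:kappa_box} gives $\kappa_4\leq1/256$, which is smaller than the asserted bound. So let $F$ be quadratic of discriminant $D$, and $e=2$.

Divide $\fb$ and all $y_{r,k}$ by $\sqrt{\Nm(\fb)}$. This replaces $\fb$ by a lattice $\Gamma\subset\R^2$ of covolume $\sqrt D$ such that $x_1x_2$ is a non-zero integer for every non-zero $x\in\Gamma$. Property 3 becomes $\kappa_4D^2\leq\prod|y_{r,k}|$. We are free to swap the two coordinates and to change their signs, making the same changes to the numbers $y_{r,k}$. As $0\notin B$, we can thus assume that $q_1=0$ and $p_2>0$. The open segment from $0$ to $\gamma$ lies in $B$, so $\gamma$ is a primitive vector of $\Gamma$.

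First, let $q_2=0$. Then $B=(0,\gamma_1)\times(0,\gamma_2)$ and $\kappa_4D^2\leq a^2/16$, where $a=\gamma_1\gamma_2$. Complete $\gamma$ to a basis of $\Gamma$ by a vector $w=(s\gamma_1,t\gamma_2)$ with $|s+t|\leq1$. Since $\pm w\notin B$, we have $st<0$. Therefore,
\[
D=a^2(s-t)^2\geq4a^2|st|=4a|w_1w_2|\geq4a,
\]
which is the inequality of Dress and Scharlau. It gives $\kappa_4\leq1/256$ again.

Now let $q_2>0$. Then $B=(0,p_1)\times(-q_2,p_2)$ and $\kappa_4D^2\leq p_1^2p_2q_2/4$. Complete $\gamma$ to a basis of $\Gamma$ by a vector $u$ with $0<u_1<p_1$, and put $v=\gamma-u$. Neither $u$ nor $v$ lies in $B$, and $u_2+v_2=p_2-q_2$. After swapping $u$ and $v$ if necessary, we get $u_2\geq p_2$ and $v_2\leq-q_2$. Consider the positive numbers
\[
a=u_1u_2,\qquad b=-v_1v_2,\qquad \xi=v_1u_2,\qquad\omega=-u_1v_2.
\]
Here $a$ and $b$ are integers, $\xi+\omega=\sqrt D$ and $\xi\omega=ab$. In particular, $ab\leq D/4$. Furthermore,
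\[
4\kappa_4D^2\leq(u_1+v_1)^2\,u_2\,|v_2|=(a+\xi)(b+\omega).
\]
If $D=5$, then $a=b=1$, and the right side equals $2+\sqrt5$. This is the asserted bound. If $D\geq8$, then we use $a+b\leq ab+1\leq D/4+1$ and the AM--GM inequality to get
\[
\kappa_4\leq\frac{(D/4+1+\sqrt D)^2}{16D^2}=\frac1{16}\left(\frac12+\frac1{\sqrt D}\right)^4<0.034<\frac{2+\sqrt5}{100}.\qedhere
\]
\end{proof}

It remains to construct quartic fields that approach this bound. From now on, $F=\Q(\sqrt5)$ and $\varphi=\frac{1+\sqrt5}{2}$. The embeddings of $F$ are given by $\tau_1(\varphi)=\varphi$ and $\tau_2(\varphi)=-1/\varphi$.

\begin{lemma}\label{lem:squarefree}
For every sufficiently large $X$, there is $t\in\OF\cap[X,2X]^2$ such that the ideal $(t^2+4\varphi)\OF$ is square-free.
\end{lemma}

\begin{proof}
For an odd prime $\mathfrak p$ of $F$, the congruence $t^2+4\varphi\equiv0\pmod{\mathfrak p^2}$ has at most two solutions modulo $\mathfrak p^2$, as $\varphi$ is a unit. For $\mathfrak p=2\OF$, it holds only if $t\in\mathfrak p$. The product $\prod(1-2/\Nm(\mathfrak p)^2)$ is positive. So there is an absolute constant $c>0$ such that, for any fixed $Y$ and all large $X$, at least $cX^2$ elements $t\in\OF\cap[X,2X]^2$ satisfy none of the congruences with $\Nm(\mathfrak p)\leq Y$.

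If $\mathfrak p^2$ divides $t^2+4\varphi$, then $\Nm(\mathfrak p)\ll X^2$. Two distinct elements of a residue class modulo $\mathfrak p^2$ differ by at least $\Nm(\mathfrak p)$ in some coordinate, so the class has $\ll1+X^2/\Nm(\mathfrak p)^2$ points in $[X,2X]^2$. Hence the primes with $\Nm(\mathfrak p)>Y$ exclude $\ll X^2/\log X+X^2/Y$ elements $t$. This is less than $cX^2$ if first $Y$ and then $X$ are chosen large enough.
\end{proof}

\begin{prop}\label{prop:quartic_lower}
We have $\kappa_4\geq\frac{2+\sqrt5}{100}$.
\end{prop}

\begin{proof}
We first check that the box $B=(0,\varphi^2)\times(-1/\varphi,1)$ contains no element $x=m+n\varphi$ of $\OF$. If $m,n\geq1$, then $\tau_1(x)\geq\varphi^2$, and if $m,n\leq0$, then $\tau_1(x)\leq0$. If $m\geq1$ and $n\leq0$, then $\tau_2(x)\geq1$, and if $m\leq0$ and $n\geq1$, then $\tau_2(x)\leq-1/\varphi$.

Take $t$ as in Lemma~\ref{lem:squarefree}, and put $D_t=t^2+4\varphi$, $K=F(\sqrt{D_t})$ and $\theta=(t+\sqrt{D_t})/2$. For large $X$, the field $K$ is totally real and quartic. The element $\theta$ is a unit, as $\theta^2-t\theta-\varphi=0$. Since $D_t$ is square-free, we have $\OK=\OF[\theta]$ and $\Delta_K=25\,\Nm_{F/\Q}(D_t)$. Hence
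\[
\delta=\frac{\theta}{\sqrt{D_t}}=\frac12+\frac{t}{2\sqrt{D_t}}
\]
generates $\fd_{K/F}^{-1}$, and $|\Nm(\delta)|=25/\Delta_K$. We have $\tau_1(D_t)>\tau_1(t)^2$ and $\tau_2(D_t)<\tau_2(t)^2$. So $\delta$ is negative in exactly one embedding of $K$, namely the extension of $\tau_2$ that makes $\sqrt{D_t}$ negative.

For $z\in\OF$, consider
\[
y=\varphi^2\delta+\frac{z}{\sqrt{D_t}}=\frac{\varphi^2}{2}+\frac{z+\varphi^2t/2}{\sqrt{D_t}}\in\delta\OK.
\]
Its two conjugates above $\tau_r$ are $\tau_r(\varphi^2)/2\pm w_r$, where $w_r=\tau_r(z+\varphi^2t/2)/\sqrt{\tau_r(D_t)}$. Both denominators tend to infinity with $X$. We can therefore choose $z$ so that $w_1\to0$, while $w_2\to\varphi/2$ from below. Note that $\varphi^{-2}+\varphi=2$. Thus the conjugates of $y$ above $\tau_1$ tend to $\varphi^2/2$ and have sum $\varphi^2$. Those above $\tau_2$ tend to $1$ from below and to $-1/\varphi$ from above.

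For large $X$, the elements $y$ and $\delta$ have the same signs, and so $\alpha=y/\delta\in\OK^+$. If $\beta$ and $\alpha-\beta$ were both in $\OK^+$, then $\beta/\alpha\in(0,1)^4$, and
\[
\tr_{K/F}(\delta\beta)=\tr_{K/F}(y\beta/\alpha)
\]
would be an element of $\OF$ in $B$. Hence $\alpha$ is indecomposable. Finally, as $X\to\infty$,
\[
\frac{\Nm(\alpha)}{\Delta_K}=\frac{|\Nm(y)|}{25}\longrightarrow\frac1{25}\cdot\frac{\varphi^4}{4}\cdot\frac1\varphi=\frac{2+\sqrt5}{100}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:kappa}. We have not determined $\kappa_d$ for composite $d\geq6$. Theorem~\ref{thm:reduction} still gives an upper bound there, but attaining it requires extensions whose different lies in a prescribed narrow class. Corollaries~\ref{cor:tower} and~\ref{cor:kappa} suggest the following.

\begin{ques}
Is there an absolute constant $c>0$ such that $\kappa_d\geq(c/\ell)^d$ for all $d\geq2$, where $\ell$ is the smallest prime factor of $d$?
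\end{ques}

\end{document}
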